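\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Set}[1]{\left\lbrace #1 \right\rbrace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Permutable joins of ascendant and subnormal subgroups}
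\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1965 Robinson proved that the product of two permutable subnormal subgroups is subnormal, and bounded its defect by a function of factorial growth in the defects of the factors. We address two questions raised by this theorem: whether it extends to ascendant subgroups, and whether the bound can be taken to be polynomial. The answer to both is negative. We construct two commuting abelian ascendant subgroups whose product is not ascendant, in a locally finite $p$-group for every prime $p$ and in a torsion-free locally nilpotent group. The same construction works for Lie algebras over any field. We then exhibit, for every $p$, finite $p$-groups with two permutable subgroups of defect at most $m$ whose product has defect larger than $2^{\sqrt{2m}-5/2}$. In the positive direction, we show that the ascendant version of the theorem holds in hyperabelian groups.
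\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group and $H\le G$. The subgroup $H$ is \emph{ascendant} in $G$ if there is a chain of subgroups, indexed by ordinals,
\begin{equation}\label{eq:series}
H=G_0\le G_1\le\dots\le G_\rho=G,
\end{equation}
such that $G_\alpha\trianglelefteq G_{\alpha+1}$ for $\alpha<\rho$ and $G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ for every limit ordinal $\lambda\le\rho$. If $\rho$ can be chosen finite, then $H$ is \emph{subnormal}, and the least such $\rho$ is its \emph{defect}. Two subgroups $H$ and $K$ are \emph{permutable} if $HK=KH$, that is, if their join is their product.

Wielandt~\cite{Wielandt} proved that in a finite group the join of two subnormal subgroups is subnormal, and Zassenhaus~\cite{Zassenhaus} showed that this fails in infinite groups. The basic positive result for arbitrary groups is due to Robinson~\cite{Robinson} (see also~\cite[Ch.~1]{LS}): if $H$ and $K$ are permutable and subnormal, with defects at most $m$ and $n$, then $HK$ is subnormal. Denoting by $r(m,n)$ the largest defect that $HK$ can have, his estimate reads
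\begin{equation}\label{eq:robinson}
r(m,n)\le mn(n+1)\cdots(n+m-1).
\end{equation}
When one of the two subgroups normalizes the other, the defect of $HK$ is at most $mn$.

This leaves a qualitative and a quantitative question.
\begin{enumerate}[(Q1)]
\item\label{q:asc} Is the product of two permutable ascendant subgroups ascendant? Is this true at least when one of them normalizes the other?
\item\label{q:poly} Is $r(m,n)$ bounded by $mn$, or by any polynomial in $m$ and $n$?
\end{enumerate}
To our knowledge neither question has been answered before.

\subsection{Overview of the contributions}
We answer both questions in the negative.

In Sec.~\ref{sec:ring} we define a ring of infinite matrices acted on by two commuting groups of translations. The ring is a union of nilpotent subrings invariant under the first group, and also a union of nilpotent subrings invariant under the second. It nevertheless contains an infinite sequence of non-zero elements, each of which is a product of finite differences of the previous one (cf.\ Proposition~\ref{prop:sequence}). In Sec.~\ref{sec:asc} we deduce that \ref{q:asc} fails even for abelian subgroups that commute elementwise and have ascending series of length at most $\omega$ (Theorem~\ref{thm:asc}). The corresponding statement for Lie algebras is Theorem~\ref{thm:lie}.

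Sec.~\ref{sec:defect} deals with \ref{q:poly}. We factorize a group of triangular automorphisms of an exterior algebra. For every $t\ge1$ we obtain two permutable subgroups of defect at most $m_t=t(t+3)/2$ whose product has defect exactly $2^t$ (Theorem~\ref{thm:defect}). Hence
\begin{equation}\label{eq:lower}
r(m,m)>2^{\sqrt{2m}-5/2}\qquad\text{for all } m\ge 2.
\end{equation}
Some values are compared in Table~\ref{tab:values}. The bound $mn$ is exceeded from $t=14$ on.

\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c|c|c|c|c|c|c}
$t$ & 4 & 6 & 8 & 10 & 12 & 14 & 16 & 18 & 20\\
\hline\hline
$m_t$ & 14 & 27 & 44 & 65 & 90 & 119 & 152 & 189 & 230\\
$m_t^2$ & 196 & 729 & 1936 & 4225 & 8100 & 14161 & 23104 & 35721 & 52900\\
$2^t$ & 16 & 64 & 256 & 1024 & 4096 & 16384 & 65536 & 262144 & 1048576\\
\hline
\end{tabular}\bigskip}
\caption{The bound $m_t$ on the defects of the factors and the defect $2^t$ of the product}
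\label{tab:values}
\end{table}

In Sec.~\ref{sec:positive} we prove two positive results which explain the shape of the first example. The answer to \ref{q:asc} is affirmative in hyperabelian groups (Theorem~\ref{thm:hyperabelian}), and a proper subgroup which is a product of two ascendant subgroups is never self-normalizing (Proposition~\ref{prop:normalizer}). The problems that remain open are collected in Sec.~\ref{sec:conclusion}.

\subsection{Related works on joins and on triangular groups}
The standard reference on the join problem is the monograph of Lennox and Stonehewer~\cite{LS}. Further conditions for the subnormality of a join were found by Roseblade and Stonehewer~\cite{RS} and by Williams~\cite{Williams}, while Hickin and Phillips~\cite{HP} proved that a join of subnormal subgroups is always serial. For ascendant subgroups, Gruenberg~\cite{Gruenberg} showed that the join of two finitely generated nilpotent ones is ascendant. Results of this kind for Lie algebras can be found in~\cite{AS}. The classical counterexamples of Zassenhaus and of P.~Hall (see~\cite{Robinson}) are joins of two subnormal subgroups. By Robinson's theorem these subgroups cannot be permutable, so the examples say nothing about \ref{q:asc}.

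Our constructions use several known devices. Infinite unitriangular matrices have been a source of locally nilpotent groups since McLain~\cite{McLain}, and the entries of our generating matrix are arranged as in a Toeplitz sequence~\cite{JK}. The group of Sec.~\ref{sec:defect} is an exterior version of the Lie ring of triangular derivations studied by Sushchansky and Netreba~\cite{SN} and by Aragona, Civino and Gavioli~\cite{ACG}. We measure its action on monomials by Kaloujnine's height~\cite{Kaloujnine} and by the partition weight of~\cite{ACG}, the latter with the variables taken in reverse order. Passing from Lie algebras to groups by means of square-zero coefficients is classical. It was recently applied to factorizations by Li, Nasybullov and Gong~\cite{LNG}, who obtained products of two subgroups of class at most two with unbounded derived length.

\section{A self-similar ring of infinite matrices}\label{sec:ring}
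In what follows $R$ is a non-zero commutative ring with identity. Groups act on the right, and $[g,h]=g^{-1}h^{-1}gh$.

\subsection{The coefficients}
Let $\cZ=\Set{x_0,x_1,\dots}\cup\Set{y_0,y_1,\dots}$ be a set of central indeterminates. For $z\in\cZ$ let $M_z$ be a copy of $\Mat_2(R)$, with matrix units $e^z_{ij}$, and set
\[
\cF=\Bigl(\bigotimes_{z\in\cZ}M_z\Bigr)[\cZ].
\]
Here the infinite tensor product over $R$ is the union of the finite ones. The ring $\cF$ is generated by the subrings $\cF_z=M_z[z]$, and any two distinct ones commute elementwise. We denote by $\cF'_z$ the subring generated by all the $\cF_{z'}$ with $z'\ne z$, so that $\cF'_z$ centralizes $\cF_z$. The elements
\[
P_z=e^z_{11}+z\,e^z_{12},\qquad Q_z=e^z_{21}-z\,e^z_{11}
\]
of $\cF_z$ satisfy
\begin{equation}\label{eq:PQ}
P_zQ_z=0\qquad\text{and}\qquad e^z_{12}\,Q_z=e^z_{11}.
\end{equation}
Thus the product $P_zQ_z$ vanishes, but it becomes non-zero if the first factor alone is differentiated.

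\begin{definition}\label{def:AB}
Let $n,s\ge0$ and let $s=\sum_{i\ge0}s_i4^i$ be the expansion of $s$ in base $4$. If $i$ is the least index with $s_i\ne3$, we set
\[
A^{(n)}_s=P_{x_{n+i}},\quad Q_{x_{n+i}},\quad x_{n+i}\qquad\text{according as } s_i=0,\ 1,\ 2.
\]
If $s>0$ and $j$ is the least index with $s_j\ne0$, we set
\[
B^{(n)}_s=P_{y_{n+j}},\quad Q_{y_{n+j}},\quad y_{n+j}\qquad\text{according as } s_j=1,\ 2,\ 3.
\]
Finally, we set $B^{(n)}_0=1$ and $C^{(n)}_s=A^{(n)}_sB^{(n)}_s$.
\end{definition}

Reading off the last digit we find, for all $n,s\ge0$,
\begin{equation}\label{eq:rec}
\begin{aligned}
C^{(n)}_{4s}&=P_{x_n}B^{(n+1)}_s, &\qquad C^{(n)}_{4s+1}&=Q_{x_n}P_{y_n},\\
C^{(n)}_{4s+2}&=x_nQ_{y_n}, & C^{(n)}_{4s+3}&=A^{(n+1)}_s\,y_n.
\end{aligned}
\end{equation}

\subsection{The ring and its translations}
Consider matrices over $\cF$ whose rows and columns are indexed by the non-negative integers. Such a matrix is \emph{homogeneous of degree $d$} if all its non-zero entries are in positions $(s,s+d)$. The finite sums of homogeneous matrices of degrees $d\ge0$ form a graded ring $\cT$. We let $a\in\cT$ be the homogeneous matrix of degree $1$ with entries
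\[
a_{s,s+1}=C^{(0)}_s\qquad(s\ge0).
\]
The partial derivatives $\partial_z$, applied to each entry, are pairwise commuting derivations of $\cT$.

Let $H$ and $K$ be two copies of the additive group of finitely supported sequences over $R$. We let $(h,k)\in H\times K$ act on $\cF$ by fixing every $M_z$ and sending
\[
x_i\mapsto x_i+h_i,\qquad y_j\mapsto y_j+k_j.
\]
Acting on the entries, $H\times K$ becomes a group of automorphisms of $\cT$. For $m\ge0$ we write $K_m=\Set{k\in K\mid k_j=0\text{ for } j\ge m}$, and we define $H_m\le H$ in the same way.

\begin{definition}
We denote by $\cA$ the non-unital $R$-subalgebra of $\cT$ generated by the elements
\begin{equation}\label{eq:gens}
a,\qquad \partial_{x_i}a,\qquad \partial_{y_j}a,\qquad \partial_{x_i}\partial_{y_j}a\qquad(i,j\ge0).
\end{equation}
Allowing only the indices $j<m$, with $i$ arbitrary, we obtain a subalgebra $\cA_m$. Allowing only the indices $i<m$, with $j$ arbitrary, we obtain a subalgebra $\cA'_m$.
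\end{definition}

Clearly $\cA$ is the union of each of the two chains $(\cA_m)$ and $(\cA'_m)$.

\begin{remark}\label{rem:taylor}
Every entry of $a$ has total degree at most $1$ in the $x_i$ and total degree at most $1$ in the $y_j$. Hence $\partial_{x_i}\partial_{x_{i'}}a=\partial_{y_j}\partial_{y_{j'}}a=0$, and every element $w$ in \eqref{eq:gens} satisfies
\[
w^{(h,k)}=\Bigl(1+\sum_ih_i\partial_{x_i}\Bigr)\Bigl(1+\sum_jk_j\partial_{y_j}\Bigr)w.
\]
It follows that $\cA$ is invariant under $H\times K$ and under all the $\partial_z$.
\end{remark}

\begin{lemma}\label{lem:nilpotent}
The algebras $\cA_m$ and $\cA'_m$ are nilpotent.
\end{lemma}
\begin{proof}
We begin with $\cA_m$. Fix $u\ge0$ and put $\sigma=4^m(4u+1)$ and $\tau=\sigma+4^m$. By Definition~\ref{def:AB} we have $B^{(0)}_\sigma=P_{y_m}$ and $B^{(0)}_\tau=Q_{y_m}$. If $\sigma<s<\tau$, then $4^m$ does not divide $s$, and so $B^{(0)}_s\in\cF_{y_j}$ for some $j<m$. The generators of $\cA_m$ are obtained from $a$ without differentiating with respect to $y_m$. Therefore each generator $w$ satisfies
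\[
w_{\sigma,\sigma+1}\in\cF'_{y_m}P_{y_m},\qquad
w_{s,s+1}\in\cF'_{y_m}\ \text{ for }\sigma<s<\tau,\qquad
w_{\tau,\tau+1}\in\cF'_{y_m}Q_{y_m}.
\]

Now let $\ell=2\cdot4^{m+1}$ and let $w_1,\dots,w_\ell$ be generators of $\cA_m$. Their product is homogeneous of degree $\ell$, and its entry in position $(s,s+\ell)$ is
\[
(w_1)_{s,s+1}\,(w_2)_{s+1,s+2}\cdots(w_\ell)_{s+\ell-1,s+\ell}.
\]
For a suitable $u$, the row indices $s,\dots,s+\ell-1$ include the whole interval $[4^{m+1}u,\,4^{m+1}(u+1))$, and hence include $\sigma,\dots,\tau$. The product of the factors with these row indices lies in $\cF'_{y_m}P_{y_m}Q_{y_m}$, which is zero by Eq.~\eqref{eq:PQ}. Thus $\cA_m^{\,\ell}=0$.

For $\cA'_m$ take $\sigma=4^m(4u+1)-1$ and $\tau=\sigma+4^m$. Then $A^{(0)}_\sigma=P_{x_m}$ and $A^{(0)}_\tau=Q_{x_m}$. If $\sigma<s<\tau$, then $s\not\equiv-1\pmod{4^m}$, and so $A^{(0)}_s\in\cF_{x_i}$ for some $i<m$. The previous argument applies with $x_m$ in place of $y_m$.
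\end{proof}

\begin{lemma}\label{lem:filtration}
There is a finite chain of ideals $\cA_m=\cI_1\supseteq\cI_2\supseteq\dots\supseteq\cI_c=0$ of $\cA_m$ such that, for all $d<c$,
\begin{enumerate}[(a)]
\item\label{it:a} $\cA_m\cI_d+\cI_d\cA_m\subseteq\cI_{d+1}$;
\item\label{it:b} $b^g-b\in\cI_{d+1}$ for all $b\in\cI_d$ and $g\in H\times K_m$;
\item\label{it:c} $\partial_{x_i}\cI_d\subseteq\cI_{d+1}$ for all $i$, and $\partial_{y_j}\cI_d\subseteq\cI_{d+1}$ for $j<m$.
\end{enumerate}
The symmetric statement holds for $\cA'_m$ and $H_m\times K$.
\end{lemma}
\begin{proof}
Assign the costs $1,2,2,3$ to the four types of generators in \eqref{eq:gens}. Let $\cI_d$ be the $R$-span of the non-empty products of generators of $\cA_m$ whose total cost is at least $d$. Then \ref{it:a} is clear, and $\cI_d=0$ for large $d$ by Lemma~\ref{lem:nilpotent}. By Remark~\ref{rem:taylor}, each derivation in \ref{it:c} sends a generator of $\cA_m$ either to zero or to a generator of $\cA_m$ of larger cost. By the same remark, each $g$ in \ref{it:b} changes a generator by a linear combination of generators of $\cA_m$ of larger cost. Expanding products gives \ref{it:b} and \ref{it:c}.
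\end{proof}

\subsection{An infinite sequence of differences}
For $z\in\cZ$ let $g_z\in H\times K$ be the translation which adds $1$ to $z$ and fixes the other variables. In the next statement $(\delta_z)_{z\in\cZ}$ stands for either of the two families of operators
\[
\delta_zb=b^{g_z}-b\qquad\text{or}\qquad\delta_zb=\partial_zb.
\]
In both cases $\delta_z$ preserves $\cA$ and acts entry by entry. Moreover, it sends an entry of degree at most $1$ in $z$ to its coefficient of $z$.

\begin{proposition}\label{prop:sequence}
The elements of $\cA$ defined by
\begin{equation}\label{eq:sequence}
b_0=a,\qquad b_{n+1}=(\delta_{x_n}b_n)(\delta_{y_n}b_n)(\delta_{x_n}b_n)(\delta_{y_n}b_n)
\end{equation}
are all different from zero.
\end{proposition}
\begin{proof}
The matrix $b_n$ is homogeneous of degree $4^n$. Let $e_n=\prod_{i<n}e_{11}^{x_i}e_{11}^{y_i}$. This is an idempotent which involves no variables and centralizes $\cF_{x_i}$ and $\cF_{y_i}$ for $i\ge n$. We claim that
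\begin{equation}\label{eq:entries}
(b_n)_{4^ns,\;4^n(s+1)}=e_nC^{(n)}_s\qquad\text{for all } s\ge0.
\end{equation}
For $n=0$ this is the definition of $a$. Assume the claim for $n$. By Eqs.~\eqref{eq:rec} and \eqref{eq:PQ}, the entry of $b_{n+1}$ in position $(4^{n+1}s,\,4^{n+1}(s+1))$ is
\begin{align*}
&e_n\,\bigl(\delta_{x_n}C^{(n)}_{4s}\bigr)\bigl(\delta_{y_n}C^{(n)}_{4s+1}\bigr)
\bigl(\delta_{x_n}C^{(n)}_{4s+2}\bigr)\bigl(\delta_{y_n}C^{(n)}_{4s+3}\bigr)\\
&\qquad=e_n\,\bigl(e_{12}^{x_n}B^{(n+1)}_s\bigr)\bigl(Q_{x_n}e_{12}^{y_n}\bigr)\,Q_{y_n}\,A^{(n+1)}_s\\
&\qquad=e_n\,\bigl(e_{12}^{x_n}Q_{x_n}\bigr)\bigl(e_{12}^{y_n}Q_{y_n}\bigr)\,A^{(n+1)}_sB^{(n+1)}_s
=e_{n+1}C^{(n+1)}_s.
\end{align*}
This proves Eq.~\eqref{eq:entries}. For $s=0$ the entry is $e_nP_{x_n}$. Its constant term is a tensor product of matrix units, so $b_n\ne0$.
\end{proof}

\section{Commuting ascendant subgroups with a non-ascendant product}\label{sec:asc}

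\subsection{The group}
By Lemma~\ref{lem:nilpotent}, every element of $\Mat_3(\cA)$ is nilpotent. Hence
\[
X=1+\Mat_3(\cA)
\]
is a group of units of $\Mat_3(\cT)$, on which $H\times K$ acts entry by entry. We set
\[
G=X\rtimes(H\times K).
\]
Let $E_{ij}$ denote the $3\times3$ matrix units, and write $t_{ij}(b)=1+bE_{ij}$ for $i\ne j$ and $b\in\cA$. If $\Set{i,j,l}=\Set{1,2,3}$ and $g\in H\times K$, then
\begin{equation}\label{eq:steinberg}
[t_{il}(b),t_{lj}(b')]=t_{ij}(bb')\qquad\text{and}\qquad[t_{ij}(b),g]=t_{ij}(b^g-b).
\end{equation}

\begin{lemma}\label{lem:factors}
The group $G$ is locally nilpotent, and each of $H$ and $K$ is joined to $G$ by an ascending series of length at most $\omega$.
\end{lemma}
\begin{proof}
Let $Y_m=(1+\Mat_3(\cA_m))\rtimes(H\times K_m)$. By Lemma~\ref{lem:filtration}\ref{it:a} and \ref{it:b}, the subgroups $1+\Mat_3(\cI_d)$ are normal in $Y_m$ and their consecutive quotients are central. Since $H\times K_m$ is abelian, $Y_m$ is nilpotent. Moreover
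\[
H\le Y_0\le Y_1\le\cdots\qquad\text{and}\qquad G=\bigcup_mY_m.
\]
Every subgroup of a nilpotent group is subnormal, so each inclusion of this chain can be refined to a finite subnormal series. This proves the statement for $G$ and $H$. For $K$ use the subgroups $(1+\Mat_3(\cA'_m))\rtimes(H_m\times K)$.
\end{proof}

\begin{lemma}\label{lem:product}
The subgroup $HK$ is not ascendant in $G$.
\end{lemma}
\begin{proof}
Assume that $(G_\alpha)_{\alpha\le\rho}$ is a series as in Eq.~\eqref{eq:series} with $G_0=HK$, and put
\[
S_\alpha=\Set{b\in\cA\mid t_{ij}(b)\in G_\alpha\text{ for all } i\ne j}.
\]
Then $S_0=\Set{0}$ and $S_\rho=\cA$. There are only six pairs $(i,j)$, so $S_\lambda=\bigcup_{\alpha<\lambda}S_\alpha$ for every limit ordinal $\lambda$. By the first identity in Eq.~\eqref{eq:steinberg}, each $S_\alpha$ is closed under multiplication. Since $HK\le G_\alpha\trianglelefteq G_{\alpha+1}$, the second identity gives
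\[
b\in S_{\alpha+1}\text{ and } g\in HK\quad\Longrightarrow\quad b^g-b\in S_\alpha.
\]

Let $(b_n)$ be the sequence \eqref{eq:sequence} for the operators $\delta_zb=b^{g_z}-b$. Let $\alpha$ be the least ordinal such that $S_\alpha$ contains a term of the sequence, say $b_n$. By Proposition~\ref{prop:sequence} we have $\alpha\ne0$, and by minimality $\alpha$ is not a limit ordinal. Thus $\alpha=\beta+1$. Now $\delta_{x_n}b_n$ and $\delta_{y_n}b_n$ belong to $S_\beta$, and hence so does $b_{n+1}$. This contradicts the choice of $\alpha$.
\end{proof}

We can now answer \ref{q:asc}.

\begin{theorem}\label{thm:asc}
There is a countable locally nilpotent group $G$ with abelian ascendant subgroups $H$ and $K$ such that $[H,K]=1$ and $HK$ is not ascendant in $G$. For any given prime $p$, the group $G$ can be chosen to be a locally finite $p$-group, with $H$ and $K$ elementary abelian. It can also be chosen to be torsion-free.
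\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:factors} and \ref{lem:product} with $R=\F_p$ or $R=\Z$. In both cases $G$ is countable.

If $R=\F_p$ and $u\in\Mat_3(\cA)$, then $(1+u)^{p^e}=1+u^{p^e}=1$ for large $e$. Hence $G$ is a $p$-group. Being locally nilpotent, it is locally finite.

If $R=\Z$, then the additive group of $\cT$ is torsion-free. Let $0\ne u\in\Mat_3(\cA)$, and let $u_0$ be its non-zero homogeneous component of least degree. This degree is positive, so for $e\ge1$ the component of $(1+u)^e-1$ in the same degree is $eu_0\ne0$. Thus $X$ is torsion-free, and so is $G$.
\end{proof}

\subsection{The Lie algebra}
Ascendant subalgebras of a Lie algebra are defined as in Eq.~\eqref{eq:series}, with ideals in place of normal subgroups.

\begin{theorem}\label{thm:lie}
Over every field there is a locally nilpotent Lie algebra $\mathfrak L$ with abelian ascendant subalgebras $\mathfrak h$ and $\mathfrak k$ such that $[\mathfrak h,\mathfrak k]=0$ and $\mathfrak h+\mathfrak k$ is not ascendant in $\mathfrak L$.
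\end{theorem}
\begin{proof}
Let $R$ be the given field, and let $\mathfrak h$ and $\mathfrak k$ be spanned by the $\partial_{x_i}$ and by the $\partial_{y_j}$ respectively. Endow $\Mat_3(\cA)$ with the commutator bracket and set $\mathfrak L=\Mat_3(\cA)\rtimes(\mathfrak h\oplus\mathfrak k)$. By Lemma~\ref{lem:filtration}\ref{it:a} and \ref{it:c}, the subalgebras
\[
\Mat_3(\cA_m)+\mathfrak h+\langle\partial_{y_j}\mid j<m\rangle
\]
are nilpotent. They contain $\mathfrak h$ and form a chain with union $\mathfrak L$. Hence $\mathfrak L$ is locally nilpotent and $\mathfrak h$ is ascendant. The same holds for $\mathfrak k$, using $\cA'_m$.

Suppose that $(\mathfrak L_\alpha)$ is an ascending series from $\mathfrak h+\mathfrak k$ to $\mathfrak L$. Let $S_\alpha$ be the set of those $b\in\cA$ with $bE_{ij}\in\mathfrak L_\alpha$ for all $i\ne j$. The identities
\[
[bE_{il},b'E_{lj}]=bb'E_{ij}\qquad\text{and}\qquad[\partial_z,bE_{ij}]=(\partial_zb)E_{ij},
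\]
where $\Set{i,j,l}=\Set{1,2,3}$, show that $S_\alpha$ is closed under multiplication and that $\partial_zS_{\alpha+1}\subseteq S_\alpha$. Taking $\delta_z=\partial_z$ in Proposition~\ref{prop:sequence}, we reach the same contradiction as in Lemma~\ref{lem:product}.
\end{proof}

\section{Triangular automorphisms and the defect of a permutable join}\label{sec:defect}
This section is independent of the previous two, and the letters $G$, $H$ and $K$ will denote new groups. We write $[N,{}_rL]$ for the iterated commutator $[N,L,\dots,L]$ with $r$ copies of $L$.

\begin{remark}\label{rem:abelian}
Let $N$ be an abelian normal subgroup of a group $NL$. If $[N,{}_rL]=1$, then the subgroups $[N,{}_iL]L$ form a subnormal series, and so $L$ has defect at most $r$ in $NL$. Conversely, if $L$ has defect at most $r$ in $NL$, then $[N,{}_rL]\le N\cap L$.
\end{remark}

\subsection{The factorization}
Fix $t\ge1$. Let $\cO$ be the exterior algebra over $R$ on the generators
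\[
\varepsilon_1,\dots,\varepsilon_{2^t},\ \xi_1,\dots,\xi_t.
\]
For $0\le k\le t$ let $\cO_k$ be the unital subalgebra generated by all the $\varepsilon_i$ and by $\xi_1,\dots,\xi_k$. Let $\pi\colon\cO\to\cO_0$ be the homomorphism which fixes $\cO_0$ and sends every $\xi_k$ to zero.

An element of $\cO$ is \emph{odd} if it is a linear combination of products of an odd number of generators. Odd elements anticommute and have square zero. Hence any assignment of odd elements to the generators extends to an endomorphism of $\cO$.

\begin{definition}
Let $J$ be the set of the endomorphisms $g$ of $\cO$ which fix $\cO_0$ pointwise and satisfy
\[
\xi_k^{\,g}=\xi_k+f_k(g),\qquad\text{with } f_k(g)\in\cO_{k-1}\text{ odd},\qquad 1\le k\le t.
\]
We also set
\[
H=\Set{g\in J\mid f_k(g)\in\cO_0\text{ for all } k},\qquad
K=\Set{g\in J\mid \pi(f_k(g))=0\text{ for all } k}.
\]
\end{definition}

The elements of $J$ preserve every $\cO_k$ and compose according to the rule
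\begin{equation}\label{eq:compose}
f_k(gg')=f_k(g')+f_k(g)^{g'}.
\end{equation}
Given $g$, the equations $f_k(gg')=0$ can be solved successively for $f_1(g'),\dots,f_t(g')$. So $J$ is a group of automorphisms of $\cO$, and $H$ is an abelian subgroup.

\begin{lemma}\label{lem:K}
The set $K$ is a subnormal subgroup of $J$ of defect at most $t$, and $J=HK$.
\end{lemma}
\begin{proof}
Let $L_k$ be the set of those $g\in J$ with $\pi(f_j(g))=0$ for $j\le k$, so that $L_0=J$ and $L_t=K$. Assume that $L_{k-1}$ is a subgroup. If $g'\in L_{k-1}$, then $\pi(f^{g'})=\pi(f)$ for all $f\in\cO_{k-1}$, since this holds on the generators. By Eq.~\eqref{eq:compose}, the map $g\mapsto\pi(f_k(g))$ is a homomorphism from $L_{k-1}$ to the additive group of $\cO_0$. Its kernel is $L_k$, which is therefore a normal subgroup of $L_{k-1}$.

Given $g\in J$, let $h\in H$ be defined by $f_k(h)=-\pi(f_k(g))$. Then $f_k(hg)=f_k(g)-\pi(f_k(g))$, and so $hg\in K$.
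\end{proof}

\subsection{Three measures on monomials}
Every element of the standard basis of $\cO$ has the form $u=c\,\xi_{j_1}\cdots\xi_{j_s}$, where $c$ is a monomial in the $\varepsilon_i$ and $j_1<\dots<j_s$. We define its \emph{degree}, \emph{weight} and \emph{height} as
\[
\deg(u)=s,\qquad \wt(u)=\sum_{i=1}^s(t+1-j_i),\qquad \hgt(u)=\sum_{i=1}^s2^{j_i-1}.
\]
Their maximum values are $t$, $D=t(t+1)/2$ and $2^t-1$ respectively. From now on we regard the additive groups of $\cO$ and of the $\cO_k$ as $J$-modules.

\begin{lemma}\label{lem:lengths}
The following hold:
\begin{enumerate}[(i)]
\item\label{it:H} $[\cO_k,{}_{k+1}H]=0$ for $0\le k\le t$;
\item\label{it:K} $[\cO,{}_DK]=0$;
\item\label{it:J} $[\cO,{}_{2^t}J]=0$ and $[\cO,{}_{2^t-1}J]\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u$ is a monomial and $g\in J$, then $u^g-u$ is a linear combination of monomials. Each of them is obtained from $u$ by replacing one or more factors $\xi_k$ by monomials occurring in the corresponding $f_k(g)$.

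If $g\in H$, every replacement lowers the degree. This gives \ref{it:H}.

If $g\in K$, every monomial occurring in $f_k(g)$ contains some $\xi_j$ with $j<k$, and $\wt(\xi_j)>\wt(\xi_k)$. So every replacement raises the weight. The monomials of weight $0$ are fixed, and the others have weights between $1$ and $D$. This gives \ref{it:K}.

For any $g\in J$, every replacement lowers the height, because the monomials of $\cO_{k-1}$ have height less than $2^{k-1}$. Hence $[\cO,{}_{2^t}J]=0$.

For the last assertion let $u=c\,\xi_k\xi_{j_2}\cdots\xi_{j_s}$ be a monomial of positive height, and let $\varepsilon_i$ be a generator not occurring in $c$. Put $\eta=1$ if $k$ is even and $\eta=\varepsilon_i$ if $k$ is odd. Then $\eta\,\xi_1\cdots\xi_{k-1}$ is odd, so there is $g\in J$ with $f_k(g)=\eta\,\xi_1\cdots\xi_{k-1}$ and $f_j(g)=0$ for $j\ne k$. We have
\[
u^g-u=c\,\eta\,\xi_1\cdots\xi_{k-1}\,\xi_{j_2}\cdots\xi_{j_s},
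\]
which is, up to sign, a monomial of height $\hgt(u)-1$. Each such step uses at most one new $\varepsilon_i$. Starting from $\xi_1\cdots\xi_t$, we can therefore perform $2^t-1$ steps, and we obtain a non-zero element of $[\cO,{}_{2^t-1}J]$.
\end{proof}

\begin{lemma}\label{lem:H}
The subgroup $H$ is subnormal in $J$ with defect at most $D-1$.
\end{lemma}
\begin{proof}
Let $N_k$ be the kernel of the action of $J$ on $\cO_{k-1}$, so that $N_1=J$ and $N_{t+1}=1$. By Eq.~\eqref{eq:compose}, the map $f_k$ is a homomorphism from $N_k$ to $\cO_{k-1}$ with kernel $N_{k+1}$. For $g\in N_k$ and $h\in H$ we have
\[
\xi_k^{\,h^{-1}gh}=\bigl(\xi_k-f_k(h)\bigr)^{gh}=\bigl(\xi_k+f_k(g)-f_k(h)\bigr)^h=\xi_k+f_k(g)^h.
\]
Thus $N_k/N_{k+1}$ embeds in $\cO_{k-1}$ as an $H$-module. By Lemma~\ref{lem:lengths}\ref{it:H} and Remark~\ref{rem:abelian}, applied modulo $N_{k+1}$, the subgroup $HN_{k+1}$ has defect at most $k$ in $HN_k$. Moreover $HN_2=J$, since $f_1(g)\in\cO_0$ for every $g\in J$. The defect of $H$ in $J$ is then at most $2+3+\dots+t=D-1$.
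\end{proof}

\subsection{The defect of the product}
The three lemmas together answer \ref{q:poly}.

\begin{theorem}\label{thm:defect}
For every $t\ge1$ there is a nilpotent group $G$ with permutable subgroups $H$ and $K$, where $H$ is abelian, such that $H$ and $K$ have defect at most $t(t+3)/2$ in $G$, while $HK$ has defect exactly $2^t$. For any given prime $p$, the group $G$ can be chosen to be a finite $p$-group. It can also be chosen to be finitely generated and torsion-free.
\end{theorem}
\begin{proof}
Let $G=\cO\rtimes J$. The subgroups $H$ and $K$ are permutable, since $HK=J$ is a subgroup.

By Lemma~\ref{lem:H}, the subgroup $\cO H$ has defect at most $D-1$ in $G$. By Lemma~\ref{lem:lengths}\ref{it:H} and Remark~\ref{rem:abelian}, the subgroup $H$ has defect at most $t+1$ in $\cO H$. Similarly, $\cO K$ has defect at most $t$ in $G$ by Lemma~\ref{lem:K}, and $K$ has defect at most $D$ in $\cO K$ by Lemma~\ref{lem:lengths}\ref{it:K}. So both $H$ and $K$ have defect at most $D+t=t(t+3)/2$ in $G$. Since $\cO\cap J$ is trivial, Lemma~\ref{lem:lengths}\ref{it:J} and Remark~\ref{rem:abelian} show that $J$ has defect exactly $2^t$.

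If the monomials are ordered by height, then $J$ acts faithfully on $\cO$ by unitriangular matrices. Hence $G$ embeds in a group of unitriangular matrices over $R$, of size one more than the rank of $\cO$. It remains to take $R=\F_p$ or $R=\Z$.
\end{proof}

\begin{corollary}\label{cor:nopoly}
For every $m\ge2$ we have $r(m,m)>2^{\sqrt{2m}-5/2}$. In particular no polynomial in $m$ and $n$ bounds $r(m,n)$, even among finite $p$-groups for a fixed prime $p$.
\end{corollary}
\begin{proof}
Let $t\ge1$ be the largest integer with $t(t+3)/2\le m$. Then $2m<(t+1)(t+4)<(t+5/2)^2$, and $r(m,m)\ge2^t$ by Theorem~\ref{thm:defect}.
\end{proof}

\section{Hyperabelian groups and normalizers}\label{sec:positive}
The example of Sec.~\ref{sec:defect} arises from the action of $HK$ on an abelian normal subgroup. We now show that no example of this type exists for \ref{q:asc}.

\subsection{Modules over a factorized group}
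Let $\Delta_L$ denote the augmentation ideal of the integral group ring of a group $L$. An $L$-module $V$ is \emph{$L$-hypertrivial} if it has an ascending series of $L$-submodules $(V_\alpha)$, from $0$ to $V$, such that $V_{\alpha+1}\Delta_L\subseteq V_\alpha$. This property passes to submodules and to quotients. It holds if and only if every non-zero quotient of $V$ has a non-zero element fixed by $L$.

\begin{lemma}\label{lem:module}
Let a group $J$ be the product of its subgroups $H$ and $K$, and let $V$ be a $J$-module.
\begin{enumerate}[(i)]
\item\label{it:hyper} If $V$ is $H$-hypertrivial and $K$-hypertrivial, then it is $J$-hypertrivial.
\item\label{it:binom} If $V\Delta_H^m=V\Delta_K^n=0$, then $V\Delta_J^{\,e}=0$ for $e=\binom{m+n}{m}-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the set of the elements of $V$ fixed by $K$. Since $J=KH$, every $v\in C$ satisfies
\begin{equation}\label{eq:fixed}
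v\Delta_J=v\Delta_H,
\end{equation}
and the left-hand side is a $J$-submodule of $V$.

For \ref{it:hyper}, the hypotheses pass to quotients, so it is enough to find a non-zero $J$-fixed element when $V\ne0$. Let $(V_\alpha)$ be a series as above for $H$. Let $\alpha$ be the least ordinal such that $V_\alpha$ contains a non-zero element $v\in C$. Then $\alpha=\beta+1$, and $v\Delta_J\subseteq V_\beta$ by Eq.~\eqref{eq:fixed}. The submodule $v\Delta_J$ is $K$-hypertrivial and has no non-zero $K$-fixed element. Hence it is zero, and $v$ is fixed by $J$.

For \ref{it:binom} we use induction on $m+n$. If $m=0$ or $n=0$, then $V=0$. Otherwise consider the $J$-submodules $W=C\Delta_J$ and $U=C+W$. By Eq.~\eqref{eq:fixed} we have $W\subseteq V\Delta_H$, so $W$ is annihilated by $\Delta_H^{m-1}$. The group $J$ acts trivially on $U/W$. Since $V\Delta_K^{n-1}\subseteq C$, the quotient $V/U$ is annihilated by $\Delta_K^{n-1}$. By induction $V$ is annihilated by the power of $\Delta_J$ with exponent
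\[
\left(\binom{m+n-1}{m-1}-1\right)+1+\left(\binom{m+n-1}{m}-1\right)=\binom{m+n}{m}-1.\qedhere
\]
\end{proof}

Recall that a group is \emph{hyperabelian} if it has an ascending series of normal subgroups with abelian factors.

\begin{theorem}\label{thm:hyperabelian}
In a hyperabelian group, the product of two permutable ascendant subgroups is ascendant. In a soluble group of derived length $d$, the product of two permutable subnormal subgroups of defects at most $m$ and $n$ has defect at most $d\left(\binom{m+n}{m}-1\right)$.
\end{theorem}
\begin{proof}
Let $J=HK$ be the product, and let $(N_\gamma)$ be an ascending series of normal subgroups of $G$ with abelian factors. It suffices to show that $JN_\gamma$ is ascendant in $JN_{\gamma+1}$ for every $\gamma$. Put $N=N_{\gamma+1}$ and consider the $J$-module $V=N/(N\cap JN_\gamma)$.

Let $(H_\alpha)$ be an ascending series from $H$ to $G$. Then $[H_{\alpha+1}\cap N,H]\le H_\alpha\cap N$, and $H\cap N$ has trivial image in $V$. Hence $V$ is $H$-hypertrivial, and likewise it is $K$-hypertrivial. By Lemma~\ref{lem:module}\ref{it:hyper} there is an ascending series of $J$-invariant subgroups $(U_\alpha)$, from $N\cap JN_\gamma$ to $N$, with $[U_{\alpha+1},J]\le U_\alpha$. Each $U_\alpha$ is normal in $N$, so $JU_\alpha\trianglelefteq JU_{\alpha+1}$. This is the required series.

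In the subnormal case the same argument gives $V\Delta_H^m=V\Delta_K^n=0$. We then apply Lemma~\ref{lem:module}\ref{it:binom} to each of the $d$ factors of the derived series.
\end{proof}

\subsection{The normalizer of the product}
The usual way to prove that a proper subgroup is not ascendant is to show that it is self-normalizing. This can never be done for a product of two ascendant subgroups, which is why Lemma~\ref{lem:product} requires an infinite descent.

\begin{proposition}\label{prop:normalizer}
Let $H$ and $K$ be permutable ascendant subgroups of a group $G$. If $J=HK$ is a proper subgroup of $G$, then $N_G(J)\ne J$.
\end{proposition}
\begin{proof}
Let $(H_\alpha)$ and $(K_\beta)$ be ascending series from $H$ and from $K$ to $G$. Choose the least $\alpha$ for which there is a subgroup $M$ with $J<M\subseteq H_\alpha K$. Such an ordinal exists, as $G$ is a term of the series. For this $M$, the least ordinal at which the intersection of $M$ with the series of $K$ is not contained in $J$ is a successor, say $\beta+1$. The subgroup $L=K_\beta\cap M$ then satisfies $K\le L\le J$, so $J=HL$.

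Take an element of $K_{\beta+1}\cap M$ outside $J$, and write it as $yk$ with $y\in H_\alpha$ and $k\in K$. Then $y\in K_{\beta+1}\cap M$ and $y\notin J$. In particular $y$ normalizes $L$. Since $y\notin H$, we have $y\in H_{\gamma+1}$ for some $\gamma<\alpha$, and hence
\[
H^*=\langle H,\,H^y,\,H^{y^{-1}}\rangle\le H_\gamma.
\]
The subgroup $L$ permutes with $H$, $H^y$ and $H^{y^{-1}}$, and therefore with $H^*$. So $H^*L$ is a subgroup with $J\le H^*L\subseteq H_\gamma J=H_\gamma K$. By the minimality of $\alpha$ we get $H^*L=J$. It follows that both $J^y=H^yL$ and $J^{y^{-1}}=H^{y^{-1}}L$ are contained in $J$, that is, $y\in N_G(J)\setminus J$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}
Robinson's theorem on permutable joins has no analogue for ascendant subgroups, even when the two subgroups are abelian and commute (Theorem~\ref{thm:asc}). It also admits no polynomial bound, even in finite $p$-groups (Corollary~\ref{cor:nopoly}).

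We have not determined the exact growth of $r$. Eqs.~\eqref{eq:robinson} and \eqref{eq:lower} give
\[
\sqrt{2m}-\tfrac52<\log_2r(m,m)\le(m+1)\log_2(2m),
\]
and it remains to decide where $\log r(m,m)$ lies between $\sqrt m$ and $m\log m$. By Lemma~\ref{lem:module}\ref{it:binom}, examples in which $HK$ supplements an abelian normal subgroup cannot give a defect larger than $4^m$.

In Theorem~\ref{thm:asc} both subgroups are reached through infinite series. We do not know whether the product of two permutable subgroups is ascendant when one of them is ascendant and the other is subnormal.

\end{document}
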